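# Thresholdless and Self-Propelled Supersolid Gap Solitons in a Bose-Einstein Condensate Coupled to an Optical Ring Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transversely pumped Bose-Einstein condensate (BEC) in a lossy ring cavity is known from numerical work to support stationary gap solitons in its two lowest energy gaps. These solitons slow down when kicked. We prove three existence results for the full mean-field equations. Gap solitons exist at arbitrarily weak pumping, far below the superradiant threshold. At strong pumping they exist in any prescribed gap, with any finite pattern of peaks. There are also two-peak gap solitons that travel forever at constant velocity, although the pump is symmetric and the cavity is lossy. Every nonzero velocity occurs once the pump is strong enough, and the relative phase of the peaks sets the direction.

## I. Introduction

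A repulsive BEC cannot form a bright soliton in free space. In a periodic potential it can, if its chemical potential lies in an energy gap [1]. For a prescribed lattice these gap solitons are well understood in two limits. In a shallow lattice they are the Bragg solitons of coupled-mode theory [2], which was justified in Ref. [3]. In a deep lattice they are built from the bound states of single wells [4,5]. A gap soliton moving through a fixed lattice generally acquires nondecaying tails [6].

In a ring cavity the atoms create the lattice themselves. Above a threshold pump strength, a uniform BEC scatters light into the two running-wave modes and orders into a supersolid [7,8]. Qin and Zhou [9] discovered gap solitons in this system. Working numerically at one set of cavity parameters, they found stationary fundamental, sub-fundamental and multi-peak families in the first two gaps. Solitons in cavity-induced moiré lattices have since been studied as well [10].

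The light in a ring cavity lags behind moving atoms and exerts friction on them [9,11]. Uniform motion has been obtained by eliminating the light adiabatically [11], or by pumping a classical gas asymmetrically [12].

Here we prove that the model of Ref. [9] has gap solitons without any pumping threshold, gap solitons in arbitrarily high gaps, and exactly travelling gap solitons of any velocity. To our knowledge these results are new. The fixed-lattice parts of our constructions follow the ideas of Refs. [2–5]. We give them in full because the cavity feedback requires estimates that are uniform in the parameters. The general link between broken parity and self-propulsion is familiar from other dissipative systems [13].

Section II presents the model and reduces it exactly to a static problem. Section III treats weak pumping (III A), strong pumping (III B) and mobility (III C). Section IV is a summary.

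## II. Model

We use the mean-field equations of Ref. [9] on the line, in units $m=\hbar=k_c=1$:

$$i\partial_t\alpha_\pm=(\delta-i\kappa)\alpha_\pm+UN_{\pm2}\alpha_\mp+\eta N_{\pm1},\tag{1}$$

$$i\partial_t\psi=-\tfrac12\partial_x^2\psi+V\psi+|\psi|^2\psi .\tag{2}$$

The optical potential is $V=U|E|^2+2\eta\,\mathrm{Re}E$, with $E=\alpha_+e^{ix}+\alpha_-e^{-ix}$. The scaled atom number is $N=\int|\psi|^2dx$, and $N_{\pm m}=\int|\psi|^2e^{\mp imx}dx$. The parameters are the pumping strength $\eta>0$, the loss rate $\kappa>0$, the light shift $U$ and the detuning $\Delta_c$. We write $\delta=-\Delta_c+UN$.

By a soliton of velocity $v$ we mean a solution

$$\psi=\phi(x-vt)\,e^{i(vx-v^2t/2-\mu t)},\qquad \alpha_\pm=a_\pm e^{\mp ivt},\tag{3}$$

with $0\ne\phi\in H^2(\mathbb R)$. It is a gap soliton if $\mu$ lies in a finite gap of the comoving lattice, in which case $\phi$ decays exponentially. Gaps are numbered with respect to the period $2\pi$. We define

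$$C_m=\int|\phi|^2\cos mx\,dx,\qquad S_m=\int|\phi|^2\sin mx\,dx,\qquad D=\delta+UC_2 .$$

**Result 1.** *Up to a translation and a constant phase, the solitons (3) are exactly the real nonzero $H^2$ solutions of*

$$-\tfrac12\phi''+(A\cos x+B\cos^2x)\phi+\phi^3=\mu\phi\tag{4}$$

*that satisfy*

$$A=-\frac{4\eta^2C_1D}{D^2+\kappa^2},\qquad B=\frac{4U\eta^2C_1^2}{D^2+\kappa^2}.\tag{5}$$

*For every such solution $C_1\neq0$, and*

$$a_+=a_-=-\frac{\eta C_1}{D-i\kappa},\qquad v=\kappa\,\frac{S_1}{C_1}.\tag{6}$$

*Proof.* Inserting (3) into (2) gives the stationary equation in the comoving potential. The current $\mathrm{Im}(\phi^*\phi')$ is constant and hence zero, so $\phi$ can be taken real. Multiplying by $\phi'$ and integrating gives the force balance $\int V'\phi^2dx=0$. Equation (1) becomes

$$(\delta\mp v-i\kappa)a_\pm+U(C_2\mp iS_2)a_\mp+\eta(C_1\mp iS_1)=0 .$$

Multiply by $a_\pm^*$ and subtract the two imaginary parts. This gives

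$$2\kappa(|a_+|^2-|a_-|^2)=\int V'\phi^2dx=0 .$$

A translation therefore makes $a_+=a_-=a$, and (4) holds with $A=4\eta\,\mathrm{Re}\,a$ and $B=4U|a|^2$. The sum and difference of the field equations are

$$(D-i\kappa)a=-\eta C_1,\qquad (v+iUS_2)a=-i\eta S_1 .$$

Equation (4) has no localized solution when $A=B=0$, so $a\ne0$ and $C_1\neq0$. The first equation gives (5). The second is then equivalent to the two real equations $v=\kappa S_1/C_1$ and $UC_1S_2=DS_1$.

Conversely, suppose (4) and (5) hold, and define $a_\pm$ and $v$ by (6). The only remaining equation is $UC_1S_2=DS_1$. It follows from the force balance, which reads $AS_1+BS_2=0$. ∎

The velocity does not appear in (4) or (5). A self-consistent profile with $S_1\neq0$ is therefore forced to move, while a density that is even about a multiple of $\pi$ must be at rest.

## III. Results

In each case we solve (4) for a prescribed lattice and then adjust the lattice to satisfy (5). For the second step we use the Poincaré–Miranda theorem [14]: a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if, for each $k$, its $k$th component has opposite signs on the two faces normal to the $k$th axis.

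### A. Gap Soliton Solutions at Weak Pumping

**Result 2.** *Fix $\bar N<2\pi/3$ and $\Lambda>0$. There is $\epsilon_0>0$, depending only on these two numbers, with the following property. If $0<N\le\bar N$, $\delta>0$, $|U|N\le\Lambda\delta$ and*

$$\epsilon_*\equiv\frac{2\eta^2\delta\,\sin(3N/2)}{3(\delta^2+\kappa^2)}\le\epsilon_0,$$

*then there is an even stationary soliton in the first gap with atom number $N$. It satisfies*

$$|a_\pm|^2=\frac{\eta^2\sin^2(3N/2)}{9(\delta^2+\kappa^2)}\,[1+O(\epsilon_*)],\tag{7}$$

$$\mu=\frac18+\epsilon_*\left(\frac{U}{3\delta}\sin\frac{3N}2-\cos\frac{3N}2\right)+O(\epsilon_*^2).\tag{8}$$

In particular, for any $\Delta_c<0$ and any $U$, $\kappa$ and $\eta$, gap solitons exist for all sufficiently small $N$. This includes the parameters of Ref. [9]. For any fixed $N<2\pi/3$ with $\delta>0$, they exist for all sufficiently small $\eta$.

*Proof.* Set $A=-2\epsilon$, $B=2\epsilon b$ and $\mu=\frac18+\epsilon(b+\nu)$, with $\epsilon>0$ small and $b,\nu$ bounded. Define a complex amplitude $z(x)$ by

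$$\phi=\sqrt\epsilon\,g,\qquad g=ze^{ix/2}+\text{c.c.},\qquad \phi'=\sqrt\epsilon\left(\tfrac i2ze^{ix/2}+\text{c.c.}\right).$$

Equation (4) is then equivalent to

$$z'=-2i\epsilon\,e^{-ix/2}\left[(b\cos2x-2\cos x-\nu)g+g^3\right].\tag{9}$$

The right side is $2\pi$-periodic in $x$, with mean $2i\epsilon(z^*+\nu z-3|z|^2z)$.

*Normal form.* To reach the band edge uniformly, we treat the linear part exactly. In the variables $(\mathrm{Re}\,z,\mathrm{Im}\,z)$ its fundamental matrix has the Floquet form $P(x)e^{\epsilon Kx}$. Here $P=1+O(\epsilon)$ is periodic, $P(0)=1$, and $K$ is smooth in $(\nu,b,\epsilon)$ up to $\epsilon=0$. The symmetry $z(x)\to z^*(-x)$ makes $K$ off-diagonal, with

$$K_{12}=2(1-\nu)+O(\epsilon),\qquad K_{21}=2(1+\nu)+O(\epsilon).$$

Fix $\bar\theta$ between $3\bar N/4$ and $\pi/2$. For $0<\theta\le\bar\theta$ write $s=\sin\theta$ and $c=\cos\theta$. The implicit function theorem gives $\nu=-\cos2\theta+O(\epsilon)$ such that $K_{21}=4s^2$ exactly. Then $K_{12}=4c^2+O(\epsilon)>0$, so $K$ has real nonzero eigenvalues. Thus $\mu$ lies in a gap, which is the first one because $\mu=\frac18+O(\epsilon)$.

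Put $z=P(x)[\xi+\epsilon Q(x,\xi)]$, where $Q$ is the integral from $0$ to $x$ of the zero-mean part of $-2ie^{-ix/2}g^3$, evaluated at $z=\xi$. Then

$$\xi'=\epsilon K\xi-6i\epsilon|\xi|^2\xi+O(\epsilon^2|\xi|^3),$$

and the $\xi$-derivative of the remainder is $O(\epsilon^2|\xi|^2)$. With $\xi=s(p+isq)$ and $X=2\epsilon sx$, this becomes

$$p_X=(2c^2+3s^2\varrho)q,\qquad q_X=(2-3\varrho)p,\qquad\varrho=p^2+s^2q^2,\tag{10}$$

plus a remainder. The remainder vanishes at the origin and has Lipschitz constant $O(\epsilon)$ on bounded sets, uniformly in $\theta$.

*The localized orbit.* System (10) is regular at $\theta=0$ and conserves $2p^2-2c^2q^2-\frac32\varrho^2$. On the zero level it has the orbit $(p_0,q_0)$ with $p_0>0$ and

$$\tau\equiv\frac{q_0}{p_0}=-\frac{\tanh2cX}{c},\qquad\varrho_0=\frac{4c^2}{3(\cosh^22cX-s^2)} .$$

The linearization about this orbit tends to a constant matrix with eigenvalues $\pm2c$, so it has an exponential dichotomy on $X\geq0$ [15]. Its decaying solutions are the multiples of $\partial_X(p_0,q_0)$, and $\partial_Xq_0(0)=-4/\sqrt3\ne0$.

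The inhomogeneous linearized problem with $q(0)=0$ is therefore uniquely solvable in the norm $\sup_{X\ge0}e^{X\cos\bar\theta}|\cdot|$. By compactness, the bound on the solution is uniform for $0\le\theta\le\bar\theta$.

The contraction principle now gives a locally unique solution of the full system with $q(0)=0$, at distance $O(\epsilon)$ from $(p_0,q_0)$. Both changes of variables are the identity at $x=0$. Hence $\phi'(0)=0$, and the even extension of $\phi$ solves (4) on the line. Uniqueness and the uniform exponential bound make its moments continuous in $(\theta,\epsilon,b)$.

*Moments.* We have $\phi^2=\epsilon[2|z|^2+2\,\mathrm{Re}(z^2e^{ix})]$. Replacing $z$ by $s(p_0+isq_0)$ changes each moment by $O(\epsilon s)$. After this replacement, one integration by parts shows that the oscillating terms contribute $O(\epsilon s)$. Using $\varrho_0\,dX=-\frac23d\tau/(1+s^2\tau^2)$, we obtain

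$$\int\phi^2dx=\frac{2s}3\int_{-1/c}^{1/c}\frac{d\tau}{1+s^2\tau^2}+O(\epsilon s)=\frac{4\theta}3[1+O(\epsilon)],$$

$$C_1=\frac s3\int_{-1/c}^{1/c}\frac{1-s^2\tau^2}{(1+s^2\tau^2)^2}d\tau+O(\epsilon s)=\frac{\sin2\theta}3[1+O(\epsilon)],$$

and $C_2=O(\epsilon\theta)$.

*Self-consistency.* It remains to solve

$$\int\phi^2dx=N,\qquad\epsilon=\frac{2\eta^2C_1D}{D^2+\kappa^2},\qquad b=\frac{UC_1}{D},$$

where $\delta$ is evaluated at the prescribed $N$. Let $\theta_*=3N/4$ and $b_*=U\sin(3N/2)/(3\delta)$. Consider the box

$$|\theta/\theta_*-1|\le M\epsilon_*,\qquad|\epsilon/\epsilon_*-1|\le M'\epsilon_*,\qquad|b-b_*|\le M'\epsilon_* .$$

The hypothesis $|U|N\le\Lambda\delta$ bounds $b_*$ and gives $D=\delta[1+O(\epsilon_*)]$. The three equations take the form

$$\theta/\theta_*-1=O(\epsilon_*),\qquad\epsilon/\epsilon_*-1=O(M\epsilon_*),\qquad b-b_*=O(M\epsilon_*).$$

Choose $M$ large, then $M'$ large, and then $\epsilon_0$ small. The Poincaré–Miranda theorem gives a solution, and (7) and (8) follow. ∎

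A uniform ideal BEC becomes superradiant only above the threshold $\eta_c^2=(\delta^2+\kappa^2)/(8N\delta)$ [7]. Since $\epsilon_*\le\eta^2/(8\eta_c^2)$, Result 2 covers pumping arbitrarily far below it. The reason is that the soliton is made of the degenerate momenta $\pm\frac12$, so scattering between them costs no recoil energy. The same mechanism lowers the threshold of a nested Fermi gas [16].

### B. Gap Soliton Solutions at Strong Pumping

Let $f_n$ be the normalized real eigenfunctions of $h_0=-\frac12\partial_y^2+\frac12y^2$, and let $I_n=\int f_n^4dy$.

**Result 3.** *Let $\Delta_c<0$, $N>0$ and $D_0\equiv-\Delta_c+2UN>0$. Choose $n\ge0$, distinct sites $x_1,\dots,x_J\in2\pi\mathbb Z$, and a sign at each site. For all sufficiently large $\eta$ there is a soliton in gap $n+1$ with atom number $N$. Up to an error that tends to zero in $L^2$,*

$$\phi=\sqrt{N/J}\,\sum_j\pm\,\omega^{1/4}f_n\big(\sqrt\omega\,(x-x_j)\big),$$

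*where $\omega/\omega_*\to1$ and $\omega_*^2=4\eta^2N|\Delta_c|/(D_0^2+\kappa^2)$. If the pattern is even or odd under a reflection, the soliton is at rest.*

The cases $(n,J)=(0,1)$ and $(1,1)$ have the fundamental and sub-fundamental shapes of Ref. [9], and $J>1$ gives high order solitons.

We first construct solutions in a prescribed deep lattice, in a form that will also serve in Sec. III C. Write

$$A=-\omega^2(1-2r)-\sigma\sqrt\omega,\qquad B=-r\omega^2,$$

$$\mu=-\omega^2(1-r)+(n+\tfrac12)\omega+\nu\sqrt\omega .\tag{11}$$

Up to a constant, the potential is $\omega^2W(x)-\sigma\sqrt\omega\cos x$, with $W=(1-\cos x)[1-r(1-\cos x)]$. We allow two cases:

- (I) $r<\frac12$ and $\sigma=0$. The wells are at $2\pi\mathbb Z$.
- (II) $r=\frac12$. Then $W=\frac12\sin^2x$, and the wells are at $\pi\mathbb Z$.

In both cases $W$ is even about each well, where $W=0$ and $W''=1$. We require $\nu>|\sigma|$. All estimates are uniform on compact sets of admissible $(r,\sigma,\nu)$ within either case.

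**Lemma.** *Choose finitely many wells $x_j$ and real numbers $c_j$ with $I_nc_j^2=\nu+\sigma\cos x_j$. Put $\gamma=\omega^{-1/2}$ and $y_j=x_j/\gamma$. For large $\omega$, Eq. (4) has a solution $\phi=\omega^{1/4}\chi(x/\gamma)$ with*

$$\Big\|\chi-\sum_jc_jf_n(\cdot-y_j)\Big\|_{H^1}=O(\gamma).\tag{12}$$

*It is unique in an $H^1$ ball of fixed radius and depends continuously on the parameters. Its chemical potential lies in gap $n+1$ in case (I), and in gap $2n+2$ in case (II).*

*Proof.* Equation (4) reads $L_0\chi+\chi^3=0$, where

$$L_0=\gamma^{-1}(h-n-\tfrac12)-\nu-\sigma\cos\gamma y,\qquad h=-\tfrac12\partial_y^2+\gamma^{-2}W(\gamma y).$$

The band edges of $h$ are its eigenvalues on a circle of two lattice periods. By the harmonic approximation theorem [17], its low eigenvalues on that circle are $k+\frac12+O(\gamma^2)$ for $k=0,1,\dots$, each occurring once per well. Each level therefore carries one band in case (I) and two in case (II).

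Since $\nu>|\sigma|$, this gives the stated gap number. It also shows that the spectrum of $L_0$ stays a fixed distance from zero. Because $W\ge0$, the operator $L_0^{-1}$ is uniformly bounded from $L^2$ to $H^1$.

The function $I_nf_n-f_n^3$ is orthogonal to $f_n$. It therefore equals $(h_0-n-\frac12)g_n$ for a Schwartz function $g_n$. Set

$$\chi_1=\sum_j(c_jf_n+\gamma c_j^3g_n)(y-y_j).$$

The bound $\gamma^{-2}W(x_j+\gamma y)-y^2/2=O(\gamma^2y^4)$ and the choice of $c_j$ give $\|L_0\chi_1+\chi_1^3\|_{L^2}=O(\gamma)$.

Next we show that the self-adjoint operator $L=L_0+3\chi_1^2$ has an inverse that is uniformly bounded from $L^2$ to $H^1$. Otherwise there is a sequence with $\gamma\to0$, convergent parameters, $\|u\|_{H^1}=1$ and $\|Lu\|_{L^2}\to0$. Then $(h-n-\frac12)u\to0$ in $L^2$. Along a subsequence, each $u(\cdot+y_j)$ therefore converges weakly, and locally uniformly, to a multiple $t_jf_n$.

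Testing $Lu$ against $f_n(\cdot-y_j)$ gives

$$0=t_j\,(3I_nc_j^2-\nu-\sigma\cos x_j)=2I_nc_j^2\,t_j .$$

So every $t_j$ vanishes, and $\chi_1^2u\to0$ in $L^2$. Then $L_0u\to0$, which contradicts the bound on $L_0^{-1}$.

Since $H^1(\mathbb R)$ is an algebra, the contraction principle gives (12) and local uniqueness. The linearization at the solution is invertible, so the implicit function theorem gives continuity. ∎

*Proof of Result 3.* In case (I), conditions (5) are equivalent to

$$r=-\frac{UC_1}{D-2UC_1},\qquad\omega^2=\frac{4\eta^2C_1(D-2UC_1)}{D^2+\kappa^2}.$$

We add the equation $\int\phi^2dx=N$, and take $\tilde N=J\nu/I_n$, $r$ and $\omega/\omega_*$ as unknowns. By (12), the quantities $\int\phi^2dx$, $C_1$ and $C_2$ all tend to $\tilde N$. As $\eta\to\infty$, the three equations thus converge locally uniformly to

$$\tilde N=N,\qquad r=\frac{U\tilde N}{\Delta_c},\qquad\frac{\omega^2}{\omega_*^2}=\frac{\tilde N}{N}\,\frac{D_0^2+\kappa^2}{(2U\tilde N-\Delta_c)^2+\kappa^2}.$$

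This triangular system has a simple zero, at which $r<\frac12$ because $D_0>0$. A simple zero has Brouwer degree $\pm1$, so it persists for large $\eta$. For a symmetric pattern, uniqueness makes $\phi^2$ even about a multiple of $\pi$, and (6) gives $v=0$. ∎

### C. Mobility

We now take $U<0$ and $\Delta_c<0$, the signs used in Ref. [9]. Define

$$N_*=\frac{\Delta_c}{2U},\qquad\omega_m=\frac{\eta|\Delta_c|}{\kappa}\sqrt{\frac2{|U|}} .$$

For a well-localized state with $N$ near $N_*$, the dressed detuning $D$ is small and the wells at $0$ and $\pi$ have almost equal depth. We fill both, with unequal atom numbers.

**Result 4.** *Fix $U<0$, $\Delta_c<0$, $\kappa>0$ and $\frac12\le\beta<1$. There is $\omega_0$, independent of $\eta$, such that the following holds.*

*(a) For every $\omega\in[\omega_0,\beta\omega_m]$ there are two solitons in the second gap with $B=-\omega^2/2$. Each has a peak at $0$ and a peak at $\pi$, with atom numbers*

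$$n_0=\tfrac12N_*(1+\omega/\omega_m)+o(1),\qquad n_\pi=\tfrac12N_*(1-\omega/\omega_m)+o(1).$$

*Their velocities are nonzero and are given by*

$$v=\pm2\kappa\sqrt{\frac{\pi(\omega_m^2-\omega^2)}{\omega}}\;e^{-2\omega}\,[1+o(1)].\tag{13}$$

*The upper sign holds for peaks in phase, and the lower sign for peaks of opposite phase. The errors tend to zero as $\omega\to\infty$, uniformly in $\eta$.*

*(b) There is $c_0>0$ such that, for all large $\eta$, every $v$ with*

$$e^{-\omega_m/2}\le|v|\le c_0\,\omega_m$$

*is exactly the velocity of such a soliton. In particular, any given $v\neq0$ occurs for all sufficiently large $\eta$.*

*Proof.* Apply the Lemma in case (II) with $n=0$ and the wells $0$ and $\pi$. Put $n_0=(\nu+\sigma)/I_0$ and $n_\pi=(\nu-\sigma)/I_0$. The main task is to show that

$$S_1=\pm4\sqrt{\pi\omega\,n_0n_\pi}\;e^{-2\omega}\,[1+o(1)],\tag{14}$$

uniformly for $n_0,n_\pi$ in a compact subset of $(0,\infty)$. This is far smaller than the error in (12), so it needs a separate argument.

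*Solutions under the barrier.* Let $0\le y\le Y=3\pi/4$, where $y$ now denotes the unscaled distance from a well. Since $\phi^2=O(\sqrt\omega)$, the functions $\phi(-y)$ and $\phi(\pi+y)$ each satisfy a linear equation of the form

$$w''=[\omega^2\sin^2y-\omega+O(\sqrt\omega)]\,w.\tag{15}$$

The differences

$$u(y)=\phi(y)-\phi(-y),\qquad\tilde u(y)=\phi(\pi-y)-\phi(\pi+y)$$

satisfy equations of the same form, because the potential is even about both wells and a difference of cubes factorizes.

Introduce the usual WKB function of Mathieu's equation and an associated integral,

$$G(y)=\frac{e^{-\omega(1-\cos y)}}{\cos(y/2)},\qquad T(y)=\int_0^yG^{-2}dt .$$

Differentiation gives $G''/G=\omega^2\sin^2y-\omega+O(1)$. With $w=GF$, Eq. (15) becomes $(G^2F')'=RG^2F$, where $R=O(\sqrt\omega)$.

For $0\le t\le y\le Y$, the difference $\cos t-\cos y$ is at least a positive constant times $y^2-t^2$. Hence

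$$G^2T+G^{-2}\int_y^YG^2dt=O\!\left(\frac1{\omega y+\sqrt\omega}\right).\tag{16}$$

Laplace's method also gives, uniformly away from $y=0$,

$$2\omega\sin y\;G^2T\to1.\tag{17}$$

We construct one solution $F$ directly, and a second one through $Z=G^2F'$, from the equations

$$F(y)=1+\int_y^Y\!dt\,G^{-2}(t)\int_t^YRG^2F,\qquad Z(y)=1+\int_0^y\!dt\,R(t)G^2(t)\int_0^tG^{-2}Z .$$

By (16), both integral operators have norm $O(\omega^{-1/2}\ln\omega)$ in the supremum norm. Every equation (15) therefore has solutions

$$w_-=G\,[1+o(1)],\qquad w_+=GT\,[1+o(1)],$$

uniformly on $[0,Y]$, with $w_+(0)=0$. By (16) and (17), they satisfy $w_\pm'/w_\pm=\pm\omega\sin y\,[1+o(1)]$ on $[\pi/2,Y]$.

*The outer flanks.* We first show that, for $x_0\le-\pi/2$,

$$\|\phi\|_{L^2(-\infty,x_0)}+\sup_{x\le x_0}|\phi|\le\omega^4\,m(x_0),\qquad m\equiv|\phi|+|\phi'|.\tag{18}$$

Let $\zeta$ equal $\phi$ to the left of $x_0$. To the right, let it be the tangent line of $\phi$ at $x_0$ times a fixed smooth cutoff. The operator

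$$-\tfrac12\partial_x^2+V-\mu+\phi^2\mathbf 1_{x<x_0}$$

maps $\zeta$ to a function of $L^2$ norm $O(\omega^2m)$. Its inverse has norm $O(\omega^{-1/2})$, by the bound on $L_0^{-1}$ and because (12) gives $\phi^2=O(\omega^{-1/2})$ for $x<x_0$. Thus $\|\zeta\|=O(\omega^{3/2}m)$ and $\|\zeta''\|=O(\omega^{7/2}m)$, which proves (18).

Now put $\ell_0=\phi(0)G(\pi/2)$ and $\ell_\pi=\phi(\pi)G(\pi/2)$. By (12) these have comparable magnitude, and

$$\ell_0\ell_\pi=\pm2\sqrt{n_0n_\pi\omega/\pi}\;e^{-2\omega}\,[1+o(1)].\tag{19}$$

Write $\phi(-y)=d_-w_-+d_+w_+$, so that $d_-=\phi(0)[1+o(1)]$. Bounding $\phi(-Y)$ by (18) with $x_0=-\pi/2$ gives

$$|d_+|\,w_+(Y)\le O(\omega^5)\left[\,|\ell_0|+|d_+|\,w_+(\pi/2)\right].$$

On $[0,2\pi/3]$ the ratio $w_+(y)/w_+(Y)$ is exponentially small in $\omega$. We can therefore absorb the last term on the left. It follows that $d_+w_+$ is exponentially smaller than $|\ell_0|$ on that interval. Consequently

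$$\phi(-y)=\phi(0)G(y)[1+o(1)]\ \text{ on }[0,\tfrac\pi2],\qquad\partial_y\phi(-y)\big|_{y=\pi/2}=-\omega\ell_0[1+o(1)].\tag{20}$$

The integral of $\phi^2$ over $[-2\pi/3,-\pi/2]$ is $O(\ell_0^2/\omega)$. By (18) with $x_0=-2\pi/3$, the integral farther to the left is exponentially smaller than $\ell_0^2$. The same arguments apply to the right of the peak at $\pi$. The whole region outside $[-\pi/2,3\pi/2]$ thus contributes only $o(|\ell_0\ell_\pi|)$ to $S_1$.

*The inner barrier.* Since $u$ and $\tilde u$ vanish at $y=0$, each is a multiple of its own $w_+$. Continuity of $\phi$ and $\phi'$ at $x=\pi/2$ gives, with a factor $1+o(1)$ on each term,

$$\ell_0+u(\tfrac\pi2)=\ell_\pi+\tilde u(\tfrac\pi2),\qquad-\ell_0+u(\tfrac\pi2)=\ell_\pi-\tilde u(\tfrac\pi2).$$

Hence $u(\frac\pi2)=\ell_\pi[1+o(1)]$ and $\tilde u(\frac\pi2)=\ell_0[1+o(1)]$. The cell around the first peak contributes

$$\int_{-\pi/2}^{\pi/2}\phi^2\sin x\,dx=\int_0^{\pi/2}\left[2\phi(-y)u(y)+u(y)^2\right]\sin y\,dy .$$

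By (20) and the form of $w_+$,

$$\frac{\phi(-y)u(y)\sin y}{\ell_0\ell_\pi}=\frac{(G^2T)(y)\,\sin y}{(G^2T)(\pi/2)}\,[1+o(1)].$$

This ratio is bounded by (16), and by (17) it tends to $1$ for every $y>0$. The ratio $u(y)/\ell_\pi$ is also bounded, and it tends to zero for $y<\pi/2$.

By dominated convergence, the cell contributes $\pi\ell_0\ell_\pi[1+o(1)]$. The cell around $\pi$ contributes the same amount, since $\sin(\pi\mp y)=\pm\sin y$. Together with (19), this proves (14).

*Self-consistency.* In case (II), $A=-\sigma\sqrt\omega$, $B=-\omega^2/2$ and $D=2|U|\left(N_*-\int\phi^2\cos^2x\,dx\right)$. For $C_1>0$, conditions (5) are equivalent to

$$\int\phi^2\cos^2x\,dx+\sigma\omega^{-3/2}C_1=N_*,\qquad C_1=\Gamma\equiv\frac{N_*\,\omega}{\sqrt{\omega_m^2-\Delta_c^2\sigma^2/(\kappa^2\omega)}} .\tag{21}$$

By (12), and uniformly for $\omega\le\beta\omega_m$, these equations have the form

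$$n_0+n_\pi-N_*=o(1),\qquad n_0-n_\pi-N_*\omega/\omega_m=o(1).$$

Let $\lambda=(1-\beta)N_*/3$, and take the box

$$|n_0+n_\pi-N_*|\le\lambda,\qquad|n_0-n_\pi|\le\beta N_*+\lambda .$$

On this box $n_0,n_\pi\geq\lambda/2$, so the Lemma and (14) apply. For $\omega\ge\omega_0$ with $\omega_0$ large, the Poincaré–Miranda theorem gives a solution of (21). Inserting (14) and $C_1=\Gamma$ into (6) gives (13). This proves (a).

For (b), choose the relative phase according to the sign of $v$. Add the unknown $\omega\in[\omega_0,\omega_m/2]$ and the equation $\kappa|S_1|/\Gamma=|v|$. Equation (14) controls the two new faces of the box:

- On the face $\omega=\omega_0$, we have $\kappa|S_1|/\Gamma>c_0\omega_m$, with $c_0>0$ independent of $\eta$.
- On the face $\omega=\omega_m/2$, we have $\kappa|S_1|/\Gamma=O(\sqrt{\omega_m}\,e^{-\omega_m})$, which is below $e^{-\omega_m/2}$ for large $\eta$.

The Poincaré–Miranda theorem in three variables completes the proof. ∎

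Physically, tunnelling draws two in-phase peaks slightly towards each other, and pushes two opposite-phase peaks apart. Because the peaks are half a wavelength apart, both displacements change $S_1$ in the same sense. In-phase solitons therefore travel with the lighter peak in front, and opposite-phase solitons with the heavier peak in front. When the peaks are nearly equal, $C_1$ is small, and a small displacement produces a large speed.

These solitons do not decelerate because the two cavity modes have equal intensity, so the escaping photons carry no net momentum. This is consistent with the slowing down seen in Ref. [9]. The solitons kicked there are symmetric about a lattice well, and by Result 1 such a profile cannot travel uniformly.

## IV. Summary

We reduced the problem of stationary and uniformly moving solitons of a BEC in a lossy ring cavity to a static lattice equation, two algebraic conditions and the exact velocity law $v=\kappa S_1/C_1$. From this we proved that gap solitons exist at arbitrarily weak pumping, and that at strong pumping they exist in any prescribed gap with any finite pattern of peaks. We also proved that two-peak gap solitons can propel themselves at any prescribed nonzero velocity.

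These are existence results within mean-field theory. We have not determined the stability or the collision properties of the new solutions. We have also not evaluated the constants $\epsilon_0$ and $\omega_0$. Result 2 applies at the parameters of Ref. [9] for small $N$, but we do not claim that the pumping used there, which gives $\omega_m=3$, is strong enough for Results 3 and 4.

Self-propulsion would be visible in the light leaving a ring cavity such as that of Ref. [8]. By (3) and (6), the two outputs have equal power, and their angular frequencies differ by $2k_cv$.
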